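\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\td}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calBe}{\mathcal{B}_{\mathbf e}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\one}{\mathbf{1}}

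\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}

\begin{document}

\title{A short construction of the Fock model and the Segal--Bargmann
transform for minimal representations of Hermitian Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hilgert, Kobayashi, M\"ollers and {\O}rsted realized the minimal
representation of a Hermitian Lie group of tube type on holomorphic
functions that are square integrable against a K-Bessel weight, and
connected this realization with the Schr\"odinger model by an integral
transform. We give a short proof of their theorem, uniform in the group.
Homogeneity determines the Fock space and fixes its reproducing kernel up
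to one constant in each degree. The trace of a commutator gives these
constants. A triangular factorization of a $2\times2$ matrix then produces
the intertwining operator as a finite sum. We use no spherical harmonics,
no Hua--Kostant--Schmid theorem and no integration by parts on the complex
orbit.
\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

Bargmann's operator \cite{Bar61}
\[
 \BB u(z)=e^{-\frac12z^2}\int_{\RR^k}e^{2z\cdot x-x^2}u(x)\td x
\]
identifies $L^2(\RR^k)$ with a space of entire functions on $\CC^k$. On a
polynomial multiple of the Gaussian it can be evaluated by a finite sum:
\[
 \BB(p\,e^{-x^2})(z)=(\tfrac\pi2)^{k/2}\,(e^{\Delta/8}p)(\tfrac z2).
\]
Hilgert, Kobayashi, M\"ollers and {\O}rsted \cite{HKMO12} extended
Bargmann's theory from the metaplectic group to all Hermitian Lie groups
of tube type. Their main result is stated below as Theorems~\ref{thm:A},
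\ref{thm:B} and~\ref{thm:C}, and Theorem~\ref{thm:D} is their application
of it. We reprove all four. Our starting point is the analogue of the
finite sum, and the integral comes last.

Let $V$ be a simple Euclidean Jordan algebra of rank $r$ with trace form
$(x|y)=\tr(xy)$. Let $G$ and $L$ be the identity components of its
conformal group and its structure group. The groups $G$ obtained in this
way are exactly the simple Hermitian groups of tube type with trivial
center. If $r>1$ we put $\lambda=\frac d2$, where $d$ is the dimension of
an off-diagonal Peirce space. If $r=1$ we allow every $\lambda>0$. The
symbols $\widetilde I$, $\widetilde J$, $\widetilde K$ denote the
renormalized Bessel functions of the Appendix.

\subsection*{The Schr\"odinger model}

Let $\Xi\subset V$ be the $L$-orbit of a primitive idempotent, with its
equivariant measure $\td\mu$. A covering group $G^\vee$ of $G$ has an
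irreducible unitary representation $\pi$ on $L^2(\Xi,\td\mu)$, generated
by $\psi_0(x)=e^{-\tr(x)}$ \cite{VR76,HKM14}. This model predates
\cite{HKMO12} and is part of the data of the theorems. As in that paper,
we take it as known, in the form of Fact~\ref{fact:S}. Beyond it we need
only textbook material.

\subsection*{The Fock space}

Let $\XX\subset V_\CC$ be the $L_\CC$-orbit containing $\Xi$, with its
equivariant measure $\td\nu$. Put $|z|=(z|\overline z)^{1/2}$ and
$\omega(z)=\widetilde K_{\lambda-1}(|z|)$. The Fock space is
\[
 \calF(\XX)=\{\phi\in L^2(\XX,\omega\td\nu):
 \phi\text{ is holomorphic on }\XX\}.
\]
We write $\calP$ for the space of restrictions to $\XX$ of holomorphic
polynomials on $V_\CC$, and $\calP^m$ for its homogeneous part of degree $m$.

\begin{thmalph}[Fock space]\label{thm:A}
\begin{enumerate}
\item[\textup{(1)}] $\calF(\XX)$ is complete.
\item[\textup{(2)}] It has the reproducing kernel
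$\KK(z,w)=\Gamma(\lambda)\widetilde I_{\lambda-1}(\sqrt{(z|\overline w)})$.
\item[\textup{(3)}] It contains $\calP$ as a dense subspace, and each of
its elements is the restriction of an entire function on $V_\CC$.
\end{enumerate}
\end{thmalph}

\subsection*{The Fock model}

The differential operators $\td\pi(Y)$ have polynomial coefficients, so
they also define an action $\td\pi_\CC$ of $\frakg_\CC$ on $\calP$. Put
$\td\rho=\td\pi_\CC\circ c$, where $c$ is the Cayley transform
\eqref{eq:c}.

\begin{thmalph}[Fock model]\label{thm:B}
\begin{enumerate}
\item[\textup{(1)}] The $\frakg$-module $(\td\rho,\calP)$ is irreducible,
and $\frakg$ acts by operators that are skew-Hermitian for the inner
product of $\calF(\XX)$.
\item[\textup{(2)}] The maximal compact subalgebra $\frakk$ acts locally
finitely, and the $\frakk$-types are the spaces $\calP^m$, $m\in\NN$.
\item[\textup{(3)}] $(\td\rho,\calP)$ is the underlying
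$(\frakg,\frakk)$-module of an irreducible unitary representation $\rho$
of $G^\vee$ on $\calF(\XX)$.
\end{enumerate}
\end{thmalph}

\subsection*{The Segal--Bargmann transform}

\begin{thmalph}[Segal--Bargmann transform]\label{thm:C}
Let $f\in L^2(\Xi,\td\mu)$. The integral
\[
 \BB_\Xi f(z)=\Gamma(\lambda)e^{-\frac12\tr(z)}\int_\Xi
 \widetilde I_{\lambda-1}\bigl(2\sqrt{(z|x)}\bigr)e^{-\tr(x)}f(x)\td\mu(x)
\]
converges locally uniformly for $z\in V_\CC$ to an entire function.
Restriction to $\XX$ makes $\BB_\Xi$ a unitary operator from
$L^2(\Xi,\td\mu)$ onto $\calF(\XX)$, and
$\BB_\Xi\pi(g)=\rho(g)\BB_\Xi$ for all $g\in G^\vee$.
\end{thmalph}

We compare our argument with earlier work.

The proof in \cite{HKMO12} has four substantial ingredients. Each is
replaced here by a few lines.
\begin{itemize}
\item[(1)] The density of $\calP$ is obtained there from a theory of
spherical harmonics on $\Xi$ and a dual pair decomposition, and the
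$\frakk$-types from the Hua--Kostant--Schmid theorem. Both follow here
from Lemma~\ref{lem:homog}.
\item[(2)] The kernel is computed there by integrating by parts on $\XX$,
with the help of the $L^2$-model for the complex group $G_\CC$. We take
the trace of one commutator instead (Lemma~\ref{lem:dim}).
\item[(3)] The intertwining property is checked there on generators, by a
long calculation that is only outlined. Here it is a product of three
$2\times2$ matrices (Proposition~\ref{prop:T}).
\item[(4)] The unitarity of $\td\rho$ is verified there by a separate
calculation. Here it is inherited from $\pi$
(Proposition~\ref{prop:isom}).
\end{itemize}
M\"ollers \cite{Moe13} extended the construction of \cite{HKMO12} to all
points of the Wallach set, using Bessel functions of several variables
and defining the Fock space as the closure of the polynomials. We do not
treat that extension. Engli\v s and Upmeier \cite{EU19} expressed the
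kernel for a general radial weight through the moments of the weight and
the dimensions of the $\calP^m$. The formula in Lemma~\ref{lem:homog} is
a case of theirs. Their proof uses the normality of $\overline\XX$,
deduced from a theorem of Kempf, and the Hua--Kostant--Schmid
decomposition; ours needs neither.

Several of our tools have a history. Reading off irreducibility from the
diagonal of an invariant kernel is an idea of S.~Kobayashi \cite{Kob68}.
The formula in Lemma~\ref{lem:dim} is known (see
\cite[Chapter XIV]{FK94}), and sums like the one in its proof occur in the
study of homogeneous operator tuples \cite{GKP20}. The transform $\BB_\Xi$
is written as a product of exponentials already in
\cite[Section 5]{HKMO12}, as a consequence of the main theorem. Barbier
and Claerebout \cite{BC21,BC23} construct intertwiners for Lie
superalgebras by letting the Cayley element act in the Schr\"odinger
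model. We follow this idea, ordering the factors so that all sums are
finite. The form in Proposition~\ref{prop:isom} is the Bessel--Fischer
product of \cite{HKMO12}, and its expression as an integral over $\Xi$ is
analogous to an identity of Macdonald and Dunkl \cite{Dun91}. For $r=1$
the Fock space goes back to Barut and Girardello \cite{BG71}.

\subsection*{The unitary inversion operator}

With $E,F\in\frakg$ as in Subsection~\ref{sec:jordan}, put
$\calF_\Xi=e^{-i\pi r\lambda/2}\,\pi\bigl(\exp\frac\pi2(E-F)\bigr)$.

\begin{thmalph}[unitary inversion operator]\label{thm:D}
For every $u$ in the dense space of $\frakk$-finite vectors of
$L^2(\Xi,\td\mu)$,
\[
 \calF_\Xi u(x)=2^{-r\lambda}\Gamma(\lambda)\int_\Xi
 \widetilde J_{\lambda-1}\bigl(2\sqrt{(x|y)}\bigr)u(y)\td\mu(y).
\]
\end{thmalph}

The paper \cite{HKMO12} also contains a branching law for a dual pair
(its Theorem~E). That is a separate result, which we neither use nor
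reprove.

\medskip
\noindent\textbf{Notation:} $\NN=\{0,1,2,\ldots\}$, $i=\sqrt{-1}$ and
$(a)_m=a(a+1)\cdots(a+m-1)$. The form $(-|-)$ is $\CC$-bilinear on
$V_\CC$. Inner products are linear in the first argument.

\section{The Schr\"odinger model}

This section fixes notation and records two short computations. The facts
about Jordan algebras are in \cite{FK94}.

\subsection{Jordan algebras and the Cayley transform}\label{sec:jordan}

Let $\mathbf e$ be the unit of $V$, let $L(x)$ be multiplication by $x$,
and let $P(x)=2L(x)^2-L(x^2)$. Fix a Jordan frame $c_1,\ldots,c_r$ and an
orthonormal basis $(e_\alpha)$ of $V$, and write $z_\alpha=(z|e_\alpha)$.
Put
\[
 \kappa:=\frac{\dim V}{r}=1+(r-1)\lambda .
\]
The identity $\Tr L(x)=\kappa\tr(x)$ says that
$\sum_\alpha e_\alpha^2=\kappa\mathbf e$.

We write $\frakg=\frakn\oplus\frakl\oplus\overline\frakn$ as the space of
triples $(u,A,v)$ with $u,v\in V$ and $A\in\frakl=\aut(V)\oplus L(V)$.
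The subalgebras $\frakn$ and $\overline\frakn$ are abelian, and
\begin{align*}
 [(0,A,0),(u,0,v)]&=(Au,0,-A^tv),\\
 [(u,0,0),(0,0,v)]&=(0,2L(uv)+2[L(u),L(v)],0),
\end{align*}
where $A^t$ is the transpose for the trace form. For $a\in V$ let
\[
 E_a=(a,0,0),\qquad H_a=(0,2L(a),0),\qquad F_a=(0,0,a).
\]
Then $\frakk$ is spanned by $\aut(V)$ and the elements $E_a-F_a$. For
$a=\mathbf e$ we drop the index and obtain the standard basis $E,H,F$ of
a subalgebra $\fraks\simeq\mathfrak{sl}(2,\RR)$. The brackets show that
$\fraks$ commutes with $\aut(V)$, and that $(E,H,F)\mapsto(E_a,H_a,F_a)$
is a map of $\fraks$-modules. The Cayley transform is
\begin{equation}\label{eq:c}
 c=e^{-\frac i2\ad E}\,e^{-i\ad F}\in\operatorname{Int}(\frakg_\CC).
\end{equation}

\begin{lemma}\label{lem:c}
Let $a\in V$, and let the bar denote conjugation with respect to $\frakg$.
\begin{enumerate}
\item[\textup{(1)}]
$c=e^{-(\log2)\ad H}\,e^{-\frac i2\ad F}\,e^{-i\ad E}$.
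\item[\textup{(2)}] $\overline{c^{-1}E_a}=4\,c^{-1}F_a$.
\item[\textup{(3)}] $c(E_a-F_a)=iH_a$, and hence
$c(\frakk_\CC)=\frakl_\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
The adjoint action of $\fraks_\CC$ on $\frakg_\CC$ integrates to
$\mathrm{SL}(2,\CC)$, and $c$ is the action of
\[
 \begin{pmatrix}1&-\frac i2\\0&1\end{pmatrix}
 \begin{pmatrix}1&0\\-i&1\end{pmatrix}
 =\begin{pmatrix}\frac12&-\frac i2\\-i&1\end{pmatrix}
 =\begin{pmatrix}\frac12&0\\0&2\end{pmatrix}
 \begin{pmatrix}1&0\\-\frac i2&1\end{pmatrix}
 \begin{pmatrix}1&-i\\0&1\end{pmatrix}.
\]
This is (1). Conjugating by the inverse of this matrix gives
\begin{gather*}
 c^{-1}E_a=E_a+F_a-iH_a,\qquad c^{-1}F_a=\tfrac14(E_a+F_a+iH_a),\\
 c^{-1}H_a=-i(E_a-F_a).
\end{gather*}
Since $c$ fixes $\aut(V)$ pointwise, (2) and (3) follow.
\end{proof}

\subsection{The orbits $\Xi$ and $\XX$}

Let $L_\CC$ be the identity component of the structure group of $V_\CC$.
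Let $K^L\subset L$ and $U\subset L_\CC$ be the compact subgroups that
preserve the norm. The orbits $\Xi=Lc_1$ and $\XX=L_\CC c_1$ have the
polar decompositions $\Xi=\RR_+K^Lc_1$ and $\XX=\RR_+Uc_1$. In
particular $\tr(x)=|x|$ on $\Xi$. The connected complex manifold $\XX$
contains $c_1,\ldots,c_r$ and is stable under $\CC^\times$ and under
conjugation. The measures are
\begin{align}
 \int_\Xi f\td\mu&=\frac{2^{r\lambda}}{\Gamma(r\lambda)}
 \int_{K^L}\int_0^\infty f(tkc_1)\,t^{r\lambda-1}\td t\td k,
 \label{eq:mu}\\
 \int_\XX\phi\td\nu&=\frac{4^{1-r\lambda}}{\Gamma(r\lambda)\Gamma(\kappa)}
 \int_U\int_0^\infty\phi(tuc_1)\,t^{2r\lambda-1}\td t\td u,
 \label{eq:nu}
\end{align}
with Haar measures of mass one. Thus $\|\psi_0\|=1$.

If a polynomial $p$ vanishes on $\Xi$, then the holomorphic function
$g\mapsto p(gc_1)$ on $L_\CC$ vanishes on the real form $L$, so $p$
vanishes on $\XX$. We may therefore regard
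$\calP=\bigoplus_{m\ge0}\calP^m$ as a space of functions on either orbit.
The Euler operator $\calE$ equals $m$ on $\calP^m$, so that
$(s^\calE p)(z)=p(sz)$ for $s\in\CC^\times$.

\subsection{The representation}

The Bessel operator is the vector-valued operator
\[
 \calB=P\Bigl(\frac\partial{\partial x}\Bigr)x
 +\lambda\frac\partial{\partial x},
\]
with the coefficient $x$ standing to the left of the derivatives. Its
components $\calB_\alpha=(e_\alpha|\calB)$ and $\calBe=(\mathbf e|\calB)$
lower the degree of a homogeneous polynomial by one. Put
\begin{equation}\label{eq:dpi}
 \td\pi(u,A,v)=i(u|x)+\Bigl(A^tx\Big|\frac\partial{\partial x}\Bigr)
 +\frac\lambda{2\kappa}\Tr A+i(v|\calB).
\end{equation}

\begin{fact}[{\cite{VR76}, \cite[Theorem A and Section 2]{HKM14};
\cite{Kos00} for $r=1$}]\label{fact:S}
The operators \eqref{eq:dpi} are tangential to $\Xi$ and define a
representation of $\frakg$ on $C^\infty(\Xi)$. The submodule generated by
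$\psi_0$ is the underlying $(\frakg,\frakk)$-module of an irreducible
unitary representation $\pi$ of a covering group $G^\vee$ of $G$ on
$L^2(\Xi,\td\mu)$. The covering can be taken finite, unless $r=1$ and
$\lambda$ is irrational.
\end{fact}

The submodule in question is $\calP\psi_0$. Indeed, this space is stable
under \eqref{eq:dpi}, and $\td\pi(\frakn)$ already generates it from
$\psi_0$. We extend $\td\pi$ complex linearly to $\frakg_\CC$. The space
$\calP\subset C^\infty(\Xi)$ is a second submodule, and the action on it
is the representation $\td\pi_\CC$ of the Introduction. Note that
\[
 \td\pi(E)=i\tr,\qquad \td\pi(H)=2\calE+r\lambda,\qquad
 \td\pi(F)=i\calBe .
\]

\subsection{Two identities for the Bessel operator}

Put $b_m(t)=t^m/(m!\,(\lambda)_m)$ for $m\ge0$ and $b_m=0$ for $m<0$, and
let
\[
 B(t)=\sum_{m\geq0}b_m(t)
 =\Gamma(\lambda)\widetilde I_{\lambda-1}(2\sqrt t).
\]
We abbreviate $b_m((z|w))$ to $b_m(z|w)$, and likewise for $B$.

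\begin{lemma}\label{lem:B}
\begin{enumerate}
\item[\textup{(1)}] $\calB\,b_m(\,\cdot\,|w)=w\,b_{m-1}(\,\cdot\,|w)$ for
$w\in\XX$.
\item[\textup{(2)}]
$\sum_\alpha[\calB_\alpha,z_\alpha]=\kappa(2\calE+r\lambda)$ on $\calP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $P(c_1)$ is the orthogonal projection onto $\CC c_1$, and
$P(gc_1)=gP(c_1)g^t$ for $g\in L_\CC$. Thus $P(w)z=(z|w)w$ for $w\in\XX$,
and
\begin{align*}
 \calB(z|w)^m&=m(m-1)(z|w)^{m-2}P(w)z+\lambda m(z|w)^{m-1}w\\
 &=m(m-1+\lambda)(z|w)^{m-1}w.
\end{align*}
(2) Apply $\td\pi$ to
$\sum_\alpha[E_{e_\alpha},F_{e_\alpha}]=\sum_\alpha H_{e_\alpha^2}=\kappa H$.
\end{proof}

\section{The Fock space}

In this section we prove Theorem~\ref{thm:A}. Only the first sentence of
Fact~\ref{fact:S} is used.

\subsection{Homogeneous functions on $\XX$}

In holomorphic charts $\omega\td\nu$ has a positive continuous density.
By the mean value inequality, the norm of $\calF(\XX)$ therefore controls
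the supremum on each compact set. Hence $\calF(\XX)$ is complete, and each
of its closed subspaces has a reproducing kernel, holomorphic in the first
variable and antiholomorphic in the second. As $\XX$ is connected, a
function on $\XX\times\XX$ of this kind is determined by its values on the
diagonal.

From \eqref{eq:nu} and \eqref{eq:Kmoment} we obtain the moments
\begin{equation}\label{eq:M}
 M_m:=\int_\XX|z|^{2m}\omega(z)\td\nu(z)=4^m(r\lambda)_m(\kappa)_m
 \qquad(m\ge0).
\end{equation}
In particular $\calP\subset\calF(\XX)$. If $r=1$, the same formulas give
$M_m=\infty$ for every integer $m<0$.

The group $U$ acts on $\calF(\XX)$ by a continuous unitary representation,
and it contains the scalars of modulus one. Fourier expansion along this
circle writes $\calF(\XX)$ as the Hilbert direct sum of the closed
$U$-invariant subspaces
\[
 \calF_m=\{\phi\in\calF(\XX):\phi(sz)=s^m\phi(z)
 \text{ for all }s\in\CC^\times\},\qquad m\in\ZZ.
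\]
Here the condition for $|s|=1$ implies the one for all $s$, by holomorphy.
Put $d_m=\dim\calP^m$.

\begin{lemma}\label{lem:homog}
Let $\calH$ be a non-zero closed $U$-invariant subspace of $\calF_m$. Then
$m\ge0$ and $\calH=\calP^m$, and the reproducing kernel of $\calH$ is
$\frac{d_m}{M_m}(z|\overline w)^m$.
\end{lemma}

\begin{proof}
Let $R$ be the kernel of $\calH$. The function
\[
 R(z,z)=\sup\{|\phi(z)|^2:\phi\in\calH,\ \|\phi\|\le1\}
\]
is $U$-invariant and homogeneous of degree $2m$. Since $\XX=\RR_+Uc_1$,
it equals $a|z|^{2m}$ for some $a>0$.

Suppose $m<0$. If $r=1$, then $\XX=\CC^\times$ and $\calH=\CC z^m$, which
contradicts $M_m=\infty$. If $r>1$, the identity
$(z|\overline w)^{-m}R(z,w)=a$ holds on the diagonal and hence everywhere.
At $(z,w)=(c_1,c_2)$ it gives $a=0$, again a contradiction.

So $m\ge0$, and in the same way $R(z,w)=a(z|\overline w)^m$. The functions
$R(\,\cdot\,,w)$ span a dense subspace of $\calH$. Thus $\calH$ is the
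finite-dimensional space spanned by the $(\,\cdot\,|\overline w)^m$,
$w\in\XX$, which does not depend on the choice of $\calH$. One possible
choice is $\calP^m$, so $\calH=\calP^m$. Finally, expanding $R$ in an
orthonormal basis gives $d_m=\int_\XX R(z,z)\omega\td\nu=aM_m$.
\end{proof}

Consequently $\calF(\XX)$ is the Hilbert direct sum of the spaces
$\calP^m$, $m\geq0$. Each of them is irreducible under $U$ and is spanned
by the functions $b_m(\,\cdot\,|w)$, $w\in\XX$.

\subsection{The reproducing kernel}

\begin{lemma}\label{lem:dim}
$d_m=\dfrac{(r\lambda)_m(\kappa)_m}{m!\,(\lambda)_m}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:B}\,(1), the operator $\sum_\alpha z_\alpha\calB_\alpha$
multiplies $b_m(\,\cdot\,|w)$ by $m(m-1+\lambda)$. It is therefore this
scalar on $\calP^m$. By Lemma~\ref{lem:B}\,(2), the operator
$\sum_\alpha\calB_\alpha z_\alpha$ acts on $\calP^m$ by
\[
 m(m-1+\lambda)+\kappa(2m+r\lambda)=(m+r\lambda)(m+\kappa),
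\]
where we used $\kappa+\lambda-1=r\lambda$. The trace of
$\calB_\alpha z_\alpha$ on $\calP^m$ equals the trace of
$z_\alpha\calB_\alpha$ on $\calP^{m+1}$. Summing over $\alpha$ gives
\[
 (m+r\lambda)(m+\kappa)\,d_m=(m+1)(m+\lambda)\,d_{m+1},
\]
and $d_0=1$.
\end{proof}

By \eqref{eq:M} and the last two lemmas, the reproducing kernel of
$\calP^m$ is
\begin{equation}\label{eq:Km}
 \KK^m_w(z):=4^{-m}b_m(z|\overline w).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We have shown that $\calF(\XX)$ is complete and that $\calP$ is dense.
The kernel of an orthogonal sum is the sum of the kernels, so
$\KK(z,w)=B(\frac14(z|\overline w))$. This is the formula in (2).

Let $\phi\in\calF(\XX)$. Its component $\phi_m\in\calP^m$ is the
restriction of the polynomial
\[
 z\mapsto4^{-m}\int_\XX b_m(z|\overline w)\phi(w)\omega(w)\td\nu(w),
 \qquad z\in V_\CC .
\]
By the Cauchy--Schwarz inequality this polynomial is bounded by
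$b_m(\frac14|z|)\,M_m^{1/2}\|\phi\|$. For bounded $z$ the ratio of
consecutive bounds is $O(1/m)$. Hence these polynomials sum to an entire
function on $V_\CC$, whose restriction to $\XX$ is $\phi$.
\end{proof}

\section{The Fock model and the Segal--Bargmann transform}

We define an intertwining operator by a finite sum, show that it is
isometric, and then compute its integral kernel.

\subsection{The intertwining operator}

Define
\begin{equation}\label{eq:T}
 T:\calP\psi_0\to\calP,\qquad
 T(p\psi_0)=4^{-\calE}e^{\frac12\calBe}p .
\end{equation}
Since $\calBe$ lowers degrees, the exponential series terminates and $T$
is bijective. Also $T\psi_0=\one$.

\begin{proposition}\label{prop:T}
$T\circ\td\pi(Y)=\td\rho(Y)\circ T$ for all $Y\in\frakg_\CC$.
\end{proposition}

\begin{proof}
Write $T=S_3S_2S_1$, and attach to each factor an element of $\fraks_\CC$:
\begin{align*}
 S_1&=e^{\tr},& S_2&=e^{\frac12\calBe},& S_3&=4^{-\calE},\\
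 Z_1&=-iE,& Z_2&=-\tfrac i2F,& Z_3&=-(\log2)H.
\end{align*}
We claim that
\[
 S_j\td\pi(Y)S_j^{-1}=\td\pi(e^{\ad Z_j}Y),\qquad j=1,2,3.
\]
For $j=1$ we have $\td\pi(Z_1)=\tr$, and the claim is the usual finite
commutator expansion for a differential operator conjugated by the
exponential of a function. For $j=2$ we have $\td\pi(Z_2)=\frac12\calBe$,
and the same expansion holds on $\calP$ because all sums are finite. For
$j=3$ the claim says that $\frakn$, $\frakl$ and $\overline\frakn$ shift
degrees by $1$, $0$ and $-1$, which is clear from \eqref{eq:dpi}. Now
apply Lemma~\ref{lem:c}\,(1).
\end{proof}

\subsection{Unitarity}

\begin{proposition}\label{prop:isom}
$T$ extends to a unitary operator from $L^2(\Xi,\td\mu)$ onto
$\calF(\XX)$.
\end{proposition}

\begin{proof}
Consider the inner product
$[p,q]=\langle T^{-1}p,T^{-1}q\rangle_{L^2(\Xi)}$ on $\calP$. It satisfies
$[\one,\one]=1$. As $\pi$ is unitary, Proposition~\ref{prop:T} gives
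$[\td\rho(Y)p,q]=-[p,\td\rho(\overline Y)q]$ for $Y\in\frakg_\CC$. For
$Y=c^{-1}E_{e_\alpha}$ this reads, by Lemma~\ref{lem:c}\,(2),
\begin{equation}\label{eq:adj}
 [z_\alpha p,q]=[p,4\calB_\alpha q].
\end{equation}
Taking $q=\one$, we see that $[\calP^j,\one]=0$ for $j>0$.

By Lemma~\ref{lem:B}\,(1) we have
$4\calB_\alpha\KK^m_w=\overline{w_\alpha}\,\KK^{m-1}_w$ for $w\in\XX$.
If $p$ is a monomial of degree $k$, then $k$ applications of
\eqref{eq:adj} yield
\[
 [p,\KK^m_w]=p(w)\,[\one,\KK^{m-k}_w]=\delta_{km}\,p(w)
 =\langle p,\KK^m_w\rangle_{\calF(\XX)} .
\]
The monomials span $\calP$, and so do the $\KK^m_w$. Hence the two inner
products agree, that is, $T$ is isometric. Its domain is dense by
Fact~\ref{fact:S}, and its image is dense by Theorem~\ref{thm:A}.
\end{proof}

We keep the letter $T$ for the extension.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $\rho(g)=T\pi(g)T^{-1}$ for $g\in G^\vee$. By Propositions
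\ref{prop:T} and~\ref{prop:isom}, this is an irreducible unitary
representation on $\calF(\XX)$ with underlying module $(\td\rho,\calP)$.
This proves (3), and (1) follows.

By Lemma~\ref{lem:c}\,(3) we have
$\td\rho(\frakk_\CC)=\td\pi_\CC(\frakl_\CC)$. Up to additive scalars,
these operators form the derived action of $L_\CC$ on $\calP$ by linear
substitutions. So $\frakk$ preserves each $\calP^m$. A $\frakk$-invariant
subspace of $\calP^m$ is invariant under the connected group $L_\CC$,
hence under $U$. By Lemma~\ref{lem:homog} it is $0$ or $\calP^m$. The
$\calP^m$ are pairwise inequivalent because
\begin{equation}\label{eq:center}
 \td\rho(E-F)=i\td\pi_\CC(H)=i(2\calE+r\lambda).
\end{equation}
This proves (2).
\end{proof}

\subsection{The integral kernel}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $f\in L^2(\Xi,\td\mu)$ and $R>0$. The sequence $(2R)^m/(\lambda)_m$
has a finite upper bound $C_R$. For $x\in\Xi$ and $z\in V_\CC$ with
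$|z|\le R$ we get
\[
 \sum_{m\ge0}|b_m(x|z)|
 \le\sum_{m\ge0}\frac{(2R)^m}{(\lambda)_m}\frac{(|x|/2)^m}{m!}
 \le C_R\,e^{|x|/2}.
\]
The function $e^{|x|/2}\psi_0|f|=e^{-|x|/2}|f|$ is integrable, by
\eqref{eq:mu} and the Cauchy--Schwarz inequality. Hence the integral in
\[
 \BB_\Xi f(z)=e^{-\frac12\tr(z)}\int_\Xi B(x|z)\psi_0(x)f(x)\td\mu(x)
\]
converges absolutely and locally uniformly, defines an entire function,
and may be computed term by term.

It remains to prove that $\BB_\Xi f=Tf$ on $\XX$. Write
$Tf=\sum_k\phi_k$ with $\phi_k\in\calP^k$, and fix $w\in\XX$. By
\eqref{eq:T}, Lemma~\ref{lem:B}\,(1) and \eqref{eq:Km},
\[
 T\bigl(b_m(\,\cdot\,|\overline w)\psi_0\bigr)
 =\sum_{j+k=m}\frac{(\frac12\tr\overline w)^j}{j!}\,\KK^k_w .
\]
Since $T$ is unitary, it follows that
\[
 \int_\Xi b_m(x|w)\psi_0(x)f(x)\td\mu(x)
 =\bigl\langle Tf,\,T\bigl(b_m(\,\cdot\,|\overline w)\psi_0\bigr)\bigr\rangle
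 =\sum_{j+k=m}\frac{(\frac12\tr w)^j}{j!}\,\phi_k(w).
\]
The series $\sum_k\phi_k(w)$ converges absolutely by the proof of
Theorem~\ref{thm:A}. Summing over $m$, we obtain
$e^{\frac12\tr(w)}\BB_\Xi f(w)=e^{\frac12\tr(w)}Tf(w)$. So $\BB_\Xi=T$,
which is unitary and intertwines $\pi$ with $\rho$.
\end{proof}

\section{The unitary inversion operator}

The finite formula \eqref{eq:T} reduces the last theorem to the rule
$\calBe\,s^\calE=s\cdot s^\calE\calBe$ for $s\in\CC^\times$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $u=p\psi_0$ with $p\in\calP$. By \eqref{eq:center} we have
$T\calF_\Xi T^{-1}=(-1)^\calE$. Therefore
\[
 \calF_\Xi u=\psi_0\cdot e^{-\frac12\calBe}(-1)^\calE e^{\frac12\calBe}p
 =\psi_0\cdot(-1)^\calE e^{\calBe}p .
\]
On the other hand,
$\Gamma(\lambda)\widetilde J_{\lambda-1}(2\sqrt t)=B(-t)$. Replace $y$ by
$2y$ in the integral, which multiplies $\td\mu$ by $2^{r\lambda}$, and use
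$\BB_\Xi=T$ at the point $-2x\in\XX$:
\begin{align*}
 2^{-r\lambda}\int_\Xi B(-x|y)u(y)\td\mu(y)
 &=\int_\Xi B(-2x|y)\,p(2y)e^{-2\tr(y)}\td\mu(y)\\
 &=\psi_0(x)\,T\bigl((2^\calE p)\psi_0\bigr)(-2x)\\
 &=\psi_0(x)\,\bigl((-2)^\calE4^{-\calE}e^{\frac12\calBe}2^\calE p\bigr)(x)\\
 &=\psi_0(x)\,\bigl((-1)^\calE e^{\calBe}p\bigr)(x).\qedhere
\end{align*}
\end{proof}

\appendix
\section{Appendix: Bessel functions}

For $Z=I,J,K$ we write $\widetilde Z_\alpha(t)=(t/2)^{-\alpha}Z_\alpha(t)$.
We use the power series
\[
 \widetilde I_\alpha(2\sqrt t)
 =\sum_{m\ge0}\frac{t^m}{m!\,\Gamma(m+\alpha+1)},\qquad
 \widetilde J_\alpha(2\sqrt t)
 =\sum_{m\ge0}\frac{(-t)^m}{m!\,\Gamma(m+\alpha+1)},
\]
and the integral representation \cite[\S6.22]{Wat44}
\[
 \widetilde K_\alpha(t)
 =\frac12\int_0^\infty e^{-s-t^2/4s}s^{-\alpha-1}\td s,
 \qquad t>0,\ \alpha\in\RR.
\]
The latter shows that $\widetilde K_\alpha$ is positive. By Tonelli's
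theorem it also gives, for real $\beta$,
\begin{equation}\label{eq:Kmoment}
 \int_0^\infty\widetilde K_\alpha(t)\,t^{2\beta-1}\td t=
 \begin{cases}
 4^{\beta-1}\Gamma(\beta)\Gamma(\beta-\alpha)
 &\text{if }\beta>\max(0,\alpha),\\
 \infty&\text{otherwise.}
 \end{cases}
\end{equation}
In \eqref{eq:M} this is applied with $\alpha=\lambda-1$ and
$\beta=m+r\lambda$, so that $\beta-\alpha=m+\kappa$.

\end{document}
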